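\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Plasmon damping in tunnel-coupled quantum wires beyond the random-phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the far-infrared linewidth of two parabolic quantum wires in a perpendicular magnetic field, to second order in the interwire tunneling $t$. In the random-phase approximation (RPA) the intersubband plasmon is undamped below a critical field. We find that correlations remove this threshold. (i) For weakly interacting electrons with spin we obtain the width in the subcritical regime. In well-separated Coulomb wires at low density it equals $3\pi t^2U/8E_F^2$ already at zero field, where $U$ is the Hartree energy and $E_F$ the Fermi energy. (ii) For spin-polarized electrons with short-range repulsion we solve the problem at arbitrary interaction strength. The plasmon is damped at every field except those at which the flux between the wires is a whole number of quanta per electron. We give the width in closed form near each of these zeros for any coupling, and at all fields for strong coupling, where mean-field theory predicts no damping at all.
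\end{abstract}

\maketitle

Far-infrared (FIR) absorption is a standard probe of electrons in semiconductor quantum wires. If the lateral confinement is parabolic, with frequency $\omega_0$, light drives only the center of mass. By the generalized Kohn theorem~\cite{kohn}, the spectrum is then one line at $\omega_0$ with no intrinsic width. This line, the intersubband plasmon, reveals the electron-electron interaction only when the theorem is violated. Tunneling to a neighboring wire is a controllable way to violate it.

Shahbazyan and Ulloa~\cite{su} treated two such wires in the random-phase approximation (RPA). They found that tunneling with amplitude $t$ shifts the line by $t^2/U$, where $U$ is the Hartree energy. They also found that the line stays sharp until a perpendicular magnetic field reaches a critical value, at which Landau damping by interwire transitions sets in. Pairs of wires were later studied experimentally~\cite{frank}, in the time-dependent Hartree-Fock approximation~\cite{shg}, and in further calculations of their magnetoplasmon spectra~\cite{xia}. In mean-field theories of this kind the plasmon can decay only into a single electron-hole pair.

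On the other hand, decay into several pairs is known to damp plasmons in two dimensions~\cite{mrg}, and in one dimension the emission of many pairs is nonperturbative. An electron in an empty subband acts as a mobile impurity and produces power-law edge singularities~\cite{balents,ms,isg}. For a contact interaction the impurity problem was solved by McGuire~\cite{mcguire}, and its form factors and Green's function are known exactly~\cite{cz,gpz}. To our knowledge these developments have not been applied to the Kohn mode of coupled wires.

In this paper we express the width and shift of the plasmon through one spectral function of the uncoupled wires, which contains the result of Ref.~\cite{su} as its Hartree approximation. At weak coupling we identify two decay channels that operate below the critical field and calculate their rates. We then show, by a variational bound, that one of them is not closed by strong correlations in well-separated wires. Finally, we treat spin-polarized wires with short-range repulsion at any coupling. Here the critical field is replaced by a sequence of isolated zeros of the width, at integer flux per electron. The main explicit results are Eqs.~(\ref{above}), (\ref{below}), and (\ref{main}).

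We use the model of Ref.~\cite{su}, at zero temperature and with $\hbar=1$. Two wires $i=1,2$ of length $L$ run along $y$ at a distance $d$. Each has subbands $n=0,1$, oscillator length $l=(m\omega_0)^{-1/2}$, and $M=NL$ electrons in the lower subband. Only the upper subbands are coupled by tunneling. The interaction energy is small compared with $\omega_0$, so we keep the matrix elements that conserve the number $\hat n_1$ of upper-subband electrons. The ratio of the interaction energy to $E_F=p_Fv_F/2$ is not restricted.

Let $V_{ij}(y)$ be the interaction of two lower-subband electrons in wires $i$ and $j$, and $W_{ij}(y)$ the amplitude for passing a transverse quantum from one electron to the other. For oscillator states, the direct interaction between the two subbands is $u_{ij}=V_{ij}-W_{ij}$~\cite{su}. In the sectors $\hat n_1=0,1$ the Hamiltonian is therefore
\begin{align}
H&=\sum_\alpha\frac{p_\alpha^2}{2m}+\omega_0\hat n_1+\sum_{\alpha<\beta}\big[V_{ij}(y_{\alpha\beta})-W_{ij}(y_{\alpha\beta})(1-P_{\alpha\beta})\big]+H_T,\label{H}\\
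H_T&=t\sum_\alpha\big(e^{iQy_\alpha}\,|i{=}2,n{=}1\rangle\langle i{=}1,n{=}1|_\alpha+{\rm h.c.}\big).
\end{align}
Here $P_{\alpha\beta}$ exchanges the subband labels of electrons $\alpha$ and $\beta$, and $i,j$ are their wires. We take $t$ to be independent of momentum. As in Ref.~\cite{su}, the cyclotron frequency obeys $\omega_c\ll\omega_0$, and the field enters only through the momentum $Q=m\omega_cd$ gained in tunneling. Fourier transforms will carry a tilde. With $w=\tilde W_{11}(0)$ and $w'=\tilde W_{12}(0)$, the Hartree energy is $U=N(w+w')$.

Let $|0\rangle$ be the ground state, which $H_T$ annihilates, and $E_0$ its energy. Light creates the state $|K\rangle=(2M)^{-1/2}\sum_\alpha\sigma^+_\alpha|0\rangle$, where $\sigma_\alpha^+$ raises the subband index. Define $h=H|_{t=0}-E_0-\omega_0$. Since $P_{\alpha\beta}|K\rangle=|K\rangle$, we have $h|K\rangle=0$, which is Kohn's theorem. Furthermore, $H_T|K\rangle=t(|\Phi\rangle+|\bar\Phi\rangle)/\sqrt2$, where
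\begin{equation}
|\Phi\rangle=M^{-1/2}\sum_{k\sigma}c^\dagger_{2\sigma}(k+Q)\,a_{1\sigma}(k)|0\rangle
\end{equation}
is normalized and $|\bar\Phi\rangle$ is its image under a rotation by $\pi$. The operators $a$ and $c$ refer to the lower and upper subbands.

Projecting the resolvent on $|K\rangle$, as in the memory-function method~\cite{gw}, gives
\begin{equation}
{\rm Re}\,\sigma(\omega)=-\frac{e^2N}{m}\,{\rm Im}\frac{1}{z-\Sigma(z)},\qquad
\Sigma(z)=t^2\int\frac{\rho(E)\,dE}{z-E}+O(t^4),
\end{equation}
with $z=\omega-\omega_0+i0$ and $\rho(E)=\langle\Phi|\delta(E-h)|\Phi\rangle$. Odd orders vanish because $H_T$ changes the number of electrons in a wire by one. Only one electron can tunnel, so $\|H_T\|=|t|$. Off the real axis the remainder is thus at most $t^4/|{\rm Im}\,z|^3$, for any $L$ and any interaction. To order $t^2$, the full width and the shift of the line are
\begin{equation}\label{gold}
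\Gamma=2\pi t^2\rho(0),\qquad \delta\omega=-t^2\,{\rm P}\!\!\int\frac{\rho(E)}{E}\,dE .
\end{equation}
The plasmon therefore measures, without contacts, a spectrum of the kind probed in momentum-resolved tunneling~\cite{aus}.

From here on, integrals over $k$ and $k'$ run over the Fermi sea. In the Hartree approximation,
\begin{equation}\label{hartree}
\rho(E)=\int\frac{dk}{2p_F}\,\delta\Big(E+U-\frac{kQ}{m}-\frac{Q^2}{2m}\Big).
\end{equation}
This gives $\delta\omega=t^2/U$ at $Q=0$. It also gives a half-width $t^2/Nd\omega_c$ that switches on at $(p_F+Q/2)d\omega_c=U$. These are the results of Ref.~\cite{su}.

Let us first go beyond them at weak coupling, $\gamma=mv/N\ll1$, where $v$ is a typical matrix element. The fields of interest have $v_FQ\lesssim\gamma E_F$. To first order in $\gamma$, the pair $c_2^\dagger(k+Q)a_1(k)$ has energy $-\Omega(k)$, where
\begin{equation}
\Omega(k)=U-\int\frac{dk'}{2\pi}\,\tilde u_{11}(k-k')-\frac{kQ}{m}.
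\end{equation}
The second term is exchange. If $\Omega(k)$ has a zero in the Fermi sea, there is ordinary Landau damping. We consider the subcritical regime, in which it has none. The one-pair part $|\varphi\rangle$ of $-h^{-1}|\Phi\rangle$ then has an amplitude $\varphi(k)$ determined by
\begin{equation}\label{phi}
\Omega(k)\varphi(k)+\int\frac{dk'}{2\pi}\,\tilde u_{12}(k-k')\varphi(k')=1 ,
\end{equation}
and $\delta\omega=t^2\int\varphi\,dk/2p_F$. Eliminating the one-pair states from the resolvent gives, to leading order,
\begin{equation}\label{two}
\rho(0)=\sum_{X}|\langle X|h|\varphi\rangle|^2\,\delta(E_X),
\end{equation}
where $X$ runs over states with two pairs.

Such a state contains holes $k_1,k_2$, a lower-subband electron $p$ with $|p|>p_F$, and an upper-subband electron $k+Q$ with $k=k_1+k_2-p$. If the particles are unbound and $E_X\ll E_F$, its energy is
\begin{equation}\label{EX}
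E_X=(p-k_1)(p-k_2)/m-\Omega(k).
\end{equation}
The first term is positive, so the two signs of $\Omega$ must be treated separately.

Suppose that $\Omega>0$, so that the plasmon lies above the single-particle band, as in Ref.~\cite{su}. Near the Fermi point $p_F$, put $x_{1,2}=p-k_{1,2}$. Integration over $p$ at fixed $x_{1,2}$ gives $\min(x_1,x_2)$, and the phase space is
\begin{equation}
\int_0^\infty\! dx_1dx_2\,\min(x_1,x_2)\,\delta(\Omega_+-x_1x_2/m)=2m^{3/2}\Omega_+^{1/2},
\end{equation}
where $\Omega_\pm=\Omega(\pm p_F)$. The integral converges at $x_{1,2}\sim(m\Omega_+)^{1/2}\ll p_F$. Configurations with momenta of order $p_F$ away from this point add only a fraction $O(\gamma^{1/2})$. We may therefore take all matrix elements at zero momentum transfer and replace $\varphi$ by $\varphi_\pm=\varphi(\pm p_F)$.

The matrix element in Eq.~(\ref{two}) is the difference between the interactions of the tunneling electron with a partner after and before the transition. For a partner in wire $j$, it equals $\tilde u_{2j}-\tilde V_{1j}$ if the tunneling electron keeps the transverse quantum, and $\tilde W_{2j}$ if it hands the quantum over. Define $J=\lim_{q\to0}[\tilde V_{11}(q)-\tilde V_{12}(q)]$, which is finite even for the bare Coulomb interaction. In units of $\varphi_\pm/L\sqrt M$, the amplitudes are as follows. A partner of opposite spin gives $J-w$ and $w$ if it is in wire 2, and $-J-w'$ and $w'$ if it is in wire 1. For a partner of equal spin in wire 2 the two final states coincide up to a fermionic sign, which gives $J-2w$. For a partner of equal spin in wire 1 the direct and exchange terms cancel. Summing over the spin of the tunneling electron, we find
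\begin{align}
\Gamma&=\frac{t^2m^{3/2}\Lambda^2}{\pi^2N}\sum_\pm\varphi_\pm^2\,\Omega_\pm^{1/2},\label{above}\\
\Lambda^2&=(J-w)^2+w^2+(J-2w)^2+(J+w')^2+w'^2 .\nonumber
\end{align}

When the interwire term in Eq.~(\ref{phi}) is small, $\varphi_\pm=1/\Omega_\pm$. The width is then of order $\gamma^{1/2}t^2/E_F$ at zero field and grows as $(B_c-B)^{-3/2}$ toward the field $B_c$ at which $\Omega_+=0$. The expansion requires $\Omega_+\gg mv^2$. At $\Omega_+\sim mv^2$ the width has reached the order of the Landau value $t^2/\gamma E_F$.

Suppose now that $\Omega<0$. This is in fact the case for the unscreened Coulomb interaction at low density. There $w=e^2/\kappa$, with $\kappa$ the dielectric constant, while $\tilde u_{11}(q)\simeq2(e^2/\kappa)\ln(1/|q|l)$, so exchange exceeds the Hartree term by the factor $\ln(1/p_Fl)$. For this case we neglect the interwire interaction, which requires $d\gg l,p_F^{-1}$. Then $\varphi=1/\Omega$ and $U=Nw$.

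By Eq.~(\ref{EX}), no unbound two-pair state is resonant. However, the upper-subband electron can bind with the hole in wire 2. The bound pair is a collective mode of that wire, with momentum $q$ and energy $E_n(q)$ given by
\begin{equation}\label{mode}
E_n\psi_n(k)=\Big[\frac{kq}{m}-\Omega_0(k)\Big]\psi_n(k)-\int\frac{dk'}{2\pi}\big[\tilde u_{11}(k-k')-2w\,\delta_{S0}\big]\psi_n(k').
\end{equation}
Here $\Omega_0=\Omega|_{Q=0}$, $S=0,1$ is the spin of the mode, and $\int|\psi_n|^2dk/2p_F=1$. At $q=0$ a constant $\psi$ solves this equation in both channels. It gives the Kohn mode, $E=0$, for $S=0$, and the spin-density mode, $E=-U$, for $S=1$.

The plasmon can thus decay into such a mode plus a lower-subband pair, consisting of a hole in wire 1 and an electron in wire 2. Both lie near one Fermi point $sp_F$, $s=\pm1$. The pair has momentum $sx$, energy $v_Fx$, and phase space $(L/2\pi)^2x\,dx$. The mode carries the momentum $q=Q-sx$.

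The vertex for this process is the integral term of Eq.~(\ref{mode}) at $k=sp_F$, multiplied by $(2/M)^{1/2}$ and a spin factor. The squared spin factors sum to $c_n=3/2$ for a triplet and $c_n=1/2$ for a singlet. By Eq.~(\ref{mode}), the integral term equals $[E_n-sv_Fq+\Omega_0(sp_F)]\psi_n(sp_F)$. On the energy shell $E_n=-v_Fx$ this is $\Omega_s\psi_n(sp_F)$, and the factor $\Omega_s$ cancels $\varphi_s$. Equation~(\ref{two}) becomes
\begin{equation}\label{below}
\Gamma=\frac{\pi t^2}{2p_F^2}\sum_{n,s}c_n\int_0^\infty\! dx\,x\,|\psi_n(sp_F)|^2\,\delta\big(E_n(Q-sx)+v_Fx\big).
\end{equation}
For spin-polarized electrons the same formula holds with $c_n=1$, $N=p_F/\pi$, and $2w\delta_{S0}$ replaced by $w$.

For Coulomb wires the width (\ref{below}) is positive at every subcritical field. Indeed, let $E_t(q)$ be the bottom of the triplet spectrum. A constant trial function gives $E_t\le-U$, so $E_t(Q-sx)+v_Fx$ is negative at $x=0$. At large $x$ the lowest state is confined near $k=sp_F$, and the same quantity tends to $|\Omega_s|>0$. Hence it has a root. At the root the state is bound, since the continuum is closed, and it is nodeless, since $\tilde u_{11}>0$.

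For $\ln(1/p_Fl)\gg1$ the constant solution is separated from the rest of the spectrum by at least $(N/2)\min\tilde u_{11}\gg U$. The term $kq/m\sim U$ is then a small perturbation. At $Q=0$ only the triplet contributes, with $\psi=1$ and $x=U/v_F$, and
\begin{equation}\label{zero}
\Gamma(B=0)=\frac{3\pi}{8}\,\frac{t^2U}{E_F^2},
\end{equation}
with a relative correction of order $1/\ln(1/p_Fl)$.

The position of the spin-density mode can be controlled at any coupling, with the interwire interaction included. Let $|\Psi\rangle$ be the lowest zero-momentum state with $M-1$ and $M+1$ lower-subband electrons, forming a singlet in each wire. Its energy $\Delta_c$ above $E_0$ vanishes as $L\to\infty$, unless interwire backscattering opens a gap. Consider the trial state $\sum_{\alpha\in2}s_\alpha e^{iQy_\alpha}\sigma_\alpha^+|\Psi\rangle$, where $s_\alpha=\pm1$ is the spin. It has the particle numbers and momentum of $|\Phi\rangle$. It also has the same total spin if $M$ is odd and the two unpaired spins in $|0\rangle$ are parallel.

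In this state the kinetic and $V$ terms of $h$ give $\Delta_c+Q^2/2m$. If $A_\alpha$ is the amplitude for electron $\alpha$ to carry the quantum, a pair of electrons contributes $-W|A_\alpha-A_\beta|^2$. The lowest energy in the sector of $|\Phi\rangle$ therefore obeys
\begin{align}
E_{\min}&\le\Delta_c+Q^2/2m-U_*,\label{var}\\
U_*&=\frac N2\int\! dy\,W_{11}\big[R_{\uparrow\downarrow}(1+\cos Qy)+R_{\uparrow\uparrow}(1-\cos Qy)\big]+N\!\int\! dy\,W_{12}R_{12}.\nonumber
\end{align}
Here $R(y)\ge0$ are the exact pair correlation functions of $|\Psi\rangle$, normalized to one at large $y$. For the Coulomb interaction, $W_{11}(y)\propto\int dq\,q^2e^{-q^2l^2/2}K_0(|qy|)$ is positive. Hence $U_*>0$ at any coupling once $d$ is large enough. For $\Delta_c=0$ and $Q^2<2mU_*$, the plasmon then lies above the bottom of the spectrum to which it is coupled. Equation~(\ref{var}) is a kinematic statement and does not give a rate.

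Let us now turn to a case in which the rate can be found at any coupling. We take spin-polarized electrons, $N=p_F/\pi$, and an interaction screened on a length much shorter than $d$ and $p_F^{-1}$. In the zero-range limit the lower-subband electrons are free, by the Pauli principle. The upper-subband electron interacts with those in its own wire through $g\delta(y)$, where $g=\tilde V_{11}(0)-2w$. This is the interaction in the first excited state of the relative transverse motion, so $g>0$ for repulsive forces. There are two dimensionless parameters,
\begin{equation}
\gamma=\frac{mg}{N},\qquad \nu=\frac{Q}{2p_F}=\frac{Bd}{N\Phi_0},
\end{equation}
where $\Phi_0$ is the flux quantum. Thus $\nu$ is the flux between the wires per electron of one wire. Mean-field theory is Eq.~(\ref{hartree}) with $U$ replaced by $-gN$. It gives damping only for $\nu(1-\nu)>\gamma/2\pi^2$, and none at any field when $\gamma>\pi^2/2$.

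The hole in wire 1 is free, and wire 2 is McGuire's model. We use the following published results~\cite{mcguire,cz,gpz}. An eigenstate of wire 2 is specified by a real rapidity $\lambda$ and $M+1$ distinct integers $n_j$, through
\begin{equation}
k_jL=2\pi n_j-2\delta(k_j),\qquad \cot\delta(k)=\frac{2(\lambda-k)}{mg},\qquad0\le\delta<\pi .
\end{equation}
Its momentum is $P=\sum k_j$ and its energy is $\sum k_j^2/2m$. Let $p_a$ be the momenta of the Fermi sea $|F\rangle$, with $M$ odd. The squared overlap of the eigenstate with $c^\dagger(P)|F\rangle$ is
\begin{equation}\label{Z}
Z=\Big(\frac2L\Big)^{2M}\frac{\prod_jb_j}{\sum_jb_j}
\left[\frac{\prod_{a<a'}(p_a-p_{a'})\prod_{j<j'}(k_j-k_{j'})}{\prod_{a,j}(p_a-k_j)}\right]^2,
\end{equation}
where $b_j^{-1}=\sin^{-2}\delta(k_j)+4/mgL$. Denoting by ${\cal E}$ the energy of the state relative to $|F\rangle$, we obtain
\begin{equation}\label{exact}
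\rho(E)=\frac1M\sum_{|k|<p_F}\ \sum_{P=k+Q}Z\,\delta\Big(E-{\cal E}+\frac{k^2}{2m}\Big).
\end{equation}
Equations~(\ref{gold}) and (\ref{exact}) give the width and the shift for all $\gamma$ and $\nu$. The inner sum is the Fourier transform of the Fredholm-determinant Green's function of Ref.~\cite{gpz}.

We first determine which states are resonant. Call a state contiguous if its $n_j$ are consecutive. For such a state put $f(k)=\delta(k)/\pi-\ell$, where the integer $\ell$ locates the block of $n_j$. Then $P=p_F+q$ and ${\cal E}=E_F-\varepsilon(q)$, with
\begin{equation}\label{eps}
q=-\int f\,dk,\qquad
\varepsilon=\int\frac{k\,\delta(k)}{\pi m}\,dk=\int\frac{(p_F^2-k^2)\sin^2\delta}{\pi m^2g}\,dk .
\end{equation}
The last form follows by parts, using $\delta'=(2/mg)\sin^2\delta$. The function $\varepsilon(q)$ has period $2p_F$ and is positive unless $q$ is a multiple of $2p_F$. The last form also shows that $\varepsilon\le8E_F/3\gamma$.

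Every other state is a contiguous one with free-fermion excitations of the $n_j$ added. Excitations of free Fermi seas with total momentum $p$ cost at least $e(p)=\bar p(2p_F-\bar p)/2m$, where $\bar p=p \bmod 2p_F$. Counting the hole in wire 1 among them, a final state in Eq.~(\ref{exact}) has
\begin{equation}\label{kin}
E\ge e(Q-q)-\varepsilon(q).
\end{equation}
At fixed $\int\delta\,dk$, the integral $\int k\delta\,dk$ is largest when $\delta$ is a step from $0$ to $\pi$, and a step gives $\varepsilon=e(q)$. Therefore $\varepsilon(q)<e(q)\le E_F$ unless $q$ is a multiple of $2p_F$. It follows that at integer $\nu$ there are no final states with $E<0$.

Equation~(\ref{kin}) also identifies two limits in which the resonant states are simple: $\gamma\to\infty$ at fixed $\nu$, and $\nu\to$ integer at fixed $\gamma$. In the first limit $\varepsilon\to0$ uniformly. In the second, the strict inequality $\varepsilon<e$ forces $q$ toward a multiple of $2p_F$. In both, $q\to Q$ modulo $2p_F$, and all the excitations lie near the Fermi points. The phase shift is nearly constant, so that
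\begin{equation}\label{eta}
\eta\equiv\frac{\varepsilon}{4E_F}\simeq\frac{2\sin^2\pi\nu}{3\gamma}\ll1 ,
\end{equation}
and $f$ varies by only $6\eta$ across the Fermi sea.

We next sum the weights of these states, using the soft-mode resummation of Refs.~\cite{kkmst,shashi}. A similar analysis of the momentum distribution in this model appears in Ref.~\cite{gl}. In units of $2\pi/L$, and after a shift of origin, a contiguous state has $p_a=a$ for $a=0,\dots,M-1$ and $k_j=j-f_j$ for $j=0,\dots,M$. With factorials defined by the gamma function,
\[
\prod_a|p_a-k_j|=\big|(j-f_j)!\,(M-1-j+f_j)!\,\sin\pi f_j\big|/\pi .
\]
The sines cancel those in $\prod_jb_j$, and the $1/L$ term in $b_j$ gives a factor $1+O(\eta)$. Equation~(\ref{Z}) becomes
\begin{equation}\label{Z0}
Z_0=\frac{\pi^2}{\sum_j\sin^2\pi f_j}\left[\frac{\prod_{a<a'}(a'-a)\prod_{j<j'}(j'-j-f_{j'}+f_j)}{\prod_j(j-f_j)!\,(M-1-j+f_j)!}\right]^2 .
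\end{equation}
For constant $f$ the products are values of the Barnes function, which obeys $G(1+x)=(x-1)!\,G(x)$ and $G(1)=1$:
\begin{equation}\label{barnes}
Z_0=\frac{1}{M+1}\left[\frac{G(1+f)G(2-f)G(M+1)G(M+2)}{G(M+1+f)G(M+2-f)}\right]^2
\simeq\frac{G^2(1+f)\,G^2(2-f)}{M^{f^2+(1-f)^2}} .
\end{equation}

For varying $f$, expand the logarithm of the numerator of Eq.~(\ref{Z0}) in $(f_{j'}-f_j)/(j'-j)=O(1/M)$. In the denominator write $\ln(n+x)!=\ln n!+x\psi(1+n)+r_n(x)$, where $\psi$ is the digamma function and $r_n=x^2/2n+O(n^{-2})$. The terms linear in $f_j$ cancel, because $\sum_{j'\ne j}(j-j')^{-1}=\psi(1+j)-\psi(1+M-j)$. The $f$-dependent remainder in the logarithm of the squared bracket is
\[
-\sum_{j<j'}\Big(\frac{f_{j'}-f_j}{j'-j}\Big)^2-2\sum_j\big[r_j(-f_j)+r_{M-j}(f_j-1)\big].
\]
The first sum has a finite limit. So does the error made by replacing $f_j$ with $f_0$ in $r_j$ and with $f_M$ in $r_{M-j}$. Both vanish as $f$ becomes constant. Hence $Z_0$ is $M^{-f_0^2-(1-f_M)^2}$ times a finite positive amplitude, which tends to that in Eq.~(\ref{barnes}) in our two limits.

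An excitation near the right Fermi point is a Young diagram with $n$ boxes, each box moving one $k_j$ by one step. Its energy is $2\pi v_Fn/L$. Let $c$ be the content of a box (column minus row), $\mathsf h$ its hook length, and $F=1-f_M$. The Vandermonde product in Eq.~(\ref{Z}) is multiplied by $\prod(M+1+c)/\mathsf h$, and the denominator by $\prod(M+F+c)/(F+c)$. Therefore
\begin{equation}
Z/Z_0=\prod_{\rm boxes}\Big(\frac{F+c}{\mathsf h}\Big)^2\,[1+O(n/M)].
\end{equation}
By the Cauchy identity for Schur functions~\cite{mac}, the sum of this product over diagrams with $n$ boxes is the coefficient of $x^n$ in $(1-x)^{-F^2}$. The left Fermi point gives the same with $F=f_0$. States with at most $n$ boxes in all thus have total weight $Z_0n^\mu/\mu!$, where $\mu=f_0^2+(1-f_M)^2$. An excitation energy $E'$ corresponds to $n/M=E'/4E_F$, so the system size drops out. The weight within $E'$ of the contiguous state is
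\begin{equation}\label{cum}
C(f)\Big(\frac{E'}{4E_F}\Big)^{\mu(f)},\qquad
\mu(f)=f^2+(1-f)^2,\qquad C(f)=\frac{G^2(1+f)\,G^2(2-f)}{\mu(f)!}.
\end{equation}
This exponent is the known one for an impurity at strong coupling~\cite{cz,zcg}.

It remains to sum over the hole. Near $k=\pm p_F$, the condition $P=k+Q$ fixes $f=-\nu$ and $f=1-\nu$, respectively. Both $C$ and $\mu$ are invariant under $f\to1-f$. The hole energy is linear in $k$, so the integral over $k$ converts the spectral density into the cumulative weight (\ref{cum}). The result is
\begin{equation}\label{rho}
\rho(E)=\frac1{4E_F}\sum_\pm C(\pm\nu)\Big(\frac{E+\varepsilon}{4E_F}\Big)^{\mu(\pm\nu)},
\end{equation}
for $0\le E+\varepsilon\ll E_F\min(1,\gamma)$. Setting $E=0$, we obtain the linewidth
\begin{equation}\label{main}
\Gamma=\frac{\pi t^2}{2E_F}\sum_\pm C(\pm\nu)\left[\frac{2\sin^2\pi\nu}{3\gamma}\right]^{\mu(\pm\nu)} .
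\end{equation}
The excitations carry a momentum of order $\eta p_F$, which shifts $f$ by $O(\eta)$. Together with the variation of $f$ across the Fermi sea, this produces relative corrections of order $|\sin\pi\nu|/\gamma$ and $\eta\ln\eta$. Equation~(\ref{main}) is therefore asymptotically exact at all fields for $\gamma\to\infty$, and near every integer $\nu$ for any $\gamma$.

At low field it gives
\begin{equation}\label{low}
\Gamma=\frac{2\pi^3}{3\gamma}\,\frac{t^2}{E_F}\,\nu^2,\qquad\nu\to0 .
\end{equation}
This can be checked against the independent perturbative result (\ref{below}). For the contact interaction, Eq.~(\ref{mode}) yields $E=-gN(\theta\coth\theta-1)$ with $\theta=qv_F/gN$. At small $q$ this is $-(qv_F)^2/3gN$, with $\psi\simeq1$. Equation~(\ref{below}) then gives $\Gamma=\pi t^2Q^2/3gNp_F^2$, which coincides with Eq.~(\ref{low}).

Near a positive integer $j$, the function $G(2-\nu)$ has a zero of order $j-1$, so that
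\begin{equation}
\Gamma\propto|\nu-j|^{4j^2-2j}.
\end{equation}
The exponent does not depend on the interaction. For $j=1$ the coefficient is half of that in Eq.~(\ref{low}). At half a flux quantum and large $\gamma$, the values $\mu=1/2$ and $G^4(3/2)\simeq1.307$ give $\Gamma\simeq1.89\,t^2/E_F\sqrt\gamma$.

The integers are the only zeros, for every $0<\gamma<\infty$. To see this, take a noninteger $\nu$ and consider the contiguous states with $P=k+Q$. The mismatch $k^2/2m-E_F+\varepsilon(k+Q-p_F)$ equals $\varepsilon(Q-p_F)-E_F<0$ at $k=0$, and $\varepsilon(Q)>0$ at $k=p_F$. Hence it changes sign, and it still does so when sufficiently soft excitations are added. These states have a nonzero total weight, because the amplitude of $Z_0$ is finite and positive for any smooth noninteger $f(k)$. All terms of Eq.~(\ref{exact}) are nonnegative, so
\begin{equation}
\Gamma(\nu)>0\quad\text{if and only if}\quad\nu\ \text{is not an integer}.
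\end{equation}

The shift also departs from its mean-field value. At $B=0$ the function $\rho$ is supported on $E\ge0$ and has first moment $gN$. The Cauchy-Schwarz inequality then gives $\delta\omega\le-t^2/gN$, and the right-hand side is the mean-field result. Moreover, Eq.~(\ref{rho}) gives $\rho\simeq E/8E_F^2$ at small $E$, uniformly for $\gamma\ge1$. The red shift therefore remains at least of order $t^2/E_F$ as $\gamma\to\infty$, whereas mean-field theory makes it vanish.

In conclusion, we have calculated the tunneling-induced width of the intersubband plasmon beyond mean-field theory. For weakly interacting electrons with spin, the plasmon is damped below the critical field. It decays into two pairs when it lies above the single-particle band, and into a collective mode and a pair when it lies below. The RPA threshold survives as a crossover. For spin-polarized electrons with short-range repulsion the plasmon is damped at all noninteger flux, for any interaction strength. The narrowing of the line at the fields $B=jN\Phi_0/d$, which depend only on the density and the spacing of the wires, would be a direct signature of one-dimensional correlations in FIR absorption.

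Finally, we note the limits of these results. All widths are coefficients of $t^2$ in the model (\ref{H}), so higher orders in $t$ matter very close to the zeros, where $\varepsilon\lesssim|\delta\omega|$. Equations~(\ref{above}) and (\ref{below}) are leading terms of perturbation theory in the interaction. For strongly interacting Coulomb wires with spin we have obtained the general formula (\ref{gold}) and the bound (\ref{var}), but not the rate itself.

\end{document}
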